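\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=.2em,topsep=.2em,leftmargin=1.25em,itemindent=2.0em}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\FS}{\omega_{\rm FS}}

\begin{document}

\title{Taming forms and openness of projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem on the openness of projectivity
in families of Moishezon spaces with rational singularities.
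\end{abstract}

\maketitle

A compact complex manifold that is both K\"ahler and Moishezon is projective
\cite{Moi66}, and the K\"ahler property survives small deformations \cite{KS60}.
So, in a smooth family, the Moishezon fibers close to a projective fiber are
again projective.

The first of these two facts extends to spaces with rational singularities
\cite{Nam02}. The second is not available when the central fiber is allowed to
have arbitrary singularities. Koll\'ar \cite{Kol21} proved that projectivity is
nevertheless open, by specializing pointed curves to the central fiber.

The purpose of this note is to give a simpler proof of his theorem. It rests on
the following observation.

\medskip

$\bullet$ Every projective subspace of a complex space has a neighborhood with
a closed, integral 2-form that is positive on complex tangent lines.

\medskip

Such a form need not have type $(1,1)$, but it is as good as a K\"ahler form in
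Moishezon's criterion.

We begin with families over a disc $\DD$. Recall that a normal space $X$ has
{\it 1-rational singularities} if $R^1\pi_*\OO_Y=0$ for a resolution
$\pi:Y\to X$. Rational singularities are 1-rational.

\begin{thm}[{\cite[Thm.1]{Kol21}}]\label{disc.thm}
A flat, proper morphism of complex spaces $g:X\to\DD$ is projective over some
punctured disc centered at $0$, provided that
\begin{enumerate}
\item the central fiber $X_0$ is projective,
\item all other fibers have 1-rational singularities, and
\item $X$ is bimeromorphic over $\DD$ to a space that is projective over $\DD$.
\end{enumerate}
\end{thm}

{\it Remarks.} (\ref{disc.thm}.4) A proper morphism is called {\it projective}
if its source has a line bundle that is ample on every fiber. This is the sense
in which projectivity is established in \cite[Complement 20]{Kol21}.

(\ref{disc.thm}.5) Some restriction on the singularities of the nearby fibers is
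needed; see \cite[Exmp.6]{Kol21}.

\medskip

{\it Idea of proof.} Extend an embedding $X_0\subset\PP^N$ to a $C^\infty$ map
$\phi$ on a neighborhood of $X_0$, and let $\rho$ be a sum of squares of local
equations of $X_0$. The closed form
$$
\omega=\phi^*\FS+i\partial\bar\partial\rho
$$
is positive on complex tangent lines at the points of $X_0$, hence also nearby.
On a nearby fiber $X_s$ there is a $\QQ$-line bundle whose degree on every curve
$C$ is $\int_C\omega$. By Lelong's inequality this integral bounds the
multiplicity of $C$, so the line bundle is ample.

Next we pass from the fibers to the morphism. By Baire's theorem, a single
family $W$ of finite correspondences from the fibers to $\PP^n$ dominates the
base. It gives a family of divisors on the fibers. Sending a point $x$ to the
Chow form of the set of those divisors that contain $x$ is, over a Zariski open
set, a finite morphism to a projective bundle.

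\medskip

The same two steps prove the full result; see Paragraph~\ref{main.pf}.

\begin{thm}[{\cite[Thm.2]{Kol21}}]\label{main.thm}
Let $g:X\to S$ be a proper morphism of complex spaces, flat over a dense, Zariski
open subset $S^*\subset S$, and let $0\in S$ be any point. Suppose that
\begin{enumerate}
\item the fiber $X_0$ is projective,
\item the fibers over $S^*$ have 1-rational singularities, and
\item $X$ is bimeromorphic over $S$ to a space $X^{\rm p}$ that is projective
over $S$.
\end{enumerate}
Then $0$ has a Zariski open neighborhood $U$ such that $U\cap S^*$ is a finite,
disjoint union of Zariski locally closed subsets $S_i$, with every
$g^{-1}(S_i)\to S_i$ projective.
\end{thm}

The first step gives more than is needed. It uses neither flatness nor
(\ref{main.thm}.3), nor the properness of cycle spaces that is offered as a
substitute for the latter in \cite[1.8]{Kol21}.

\begin{thm}\label{nearby.thm}
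Let $g:X\to S$ be a proper morphism of complex spaces such that $\red X_0$ is
projective. Then $0$ has a Euclidean neighborhood $V$ with the following
property. If $s\in V$ and $X_s$ is a Moishezon space with 1-rational
singularities, then $X_s$ is projective.
\end{thm}

\begin{say}[Comparison with earlier work]
The only earlier proof of Theorem~\ref{main.thm} that we know is the one in
\cite{Kol21}. From it we take the idea of applying Seshadri's argument to a
cohomology class that is not of type $(1,1)$, as well as the use of Baire's
theorem and the final induction.

Two parts of that proof are replaced. First, Koll\'ar constructs Chow--Barlet
families of pointed curves with prescribed multiplicity and specializes them to
$X_0$, which handles very general fibers. Here a partition of unity
(Lemma~\ref{nbhd.lem}) handles all nearby fibers at once. Second, he passes to a
Zariski open set using the generic topological triviality of proper maps, the
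variation of the Picard group, and the finiteness of the monodromy on algebraic
classes. Here this is done by a dimension count and a Chow form
(Proposition~\ref{generic.prop}).

Proposition~\ref{crit.prop} is a variant of \cite[Thm.6]{Nam02} and
\cite[Prop.10]{Kol21}, and its proof follows theirs. The descent of line bundles
in it is \cite[12.1.4]{KM92}, and the blow-up argument is Seshadri's
\cite[I.7]{Har70}. We include both, since they take only a few lines. For
manifolds, taming forms are also called Hermitian symplectic, and
Proposition~\ref{crit.prop} is then known; see \cite{Chi14}. Adding
$i\partial\bar\partial\rho$ to gain positivity in the normal directions is a
standard device; \cite{Che26} uses it to construct K\"ahler neighborhoods of
submanifolds. The passage from a point to the family of cycles through it is also
classical; compare \cite{Cam80}.
\end{say}

\begin{say}[Conventions and standard facts]\label{conv.say}
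Complex spaces are Hausdorff and second countable. A Zariski open set is the
complement of a closed analytic subset.

Closed subspaces and images of Moishezon spaces are Moishezon, and a Moishezon
variety has a resolution that is projective \cite{Moi66}.

We use Remmert's proper mapping theorem freely. We also use that the points where
the fiber of a morphism has local dimension $\geq k$ form a closed analytic set
\cite[Chap.3]{Fis76}.

Let $Y\to S$ be proper and $H$ a line bundle that is ample on the fiber $Y_s$.
Then $H$ is relatively ample over a Euclidean neighborhood of $s$
\cite[1.4]{Nak87}. Hence, if $I$ is a coherent sheaf and $m\gg0$, then
$I\otimes H^m$ is generated along $Y_s$ by sections defined in a neighborhood of
$Y_s$ \cite[IV.2.1]{BS76}.
\end{say}

\section{Taming forms and Moishezon's criterion}

\begin{defn}\label{tame.defn}
Let $X$ be a reduced complex space. A {\it chart} is a closed embedding of an
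open subset of $X$ into an open subset of some $\CC^k$. A map from $X$ to a
manifold is $C^\infty$ if it extends locally to $C^\infty$ maps on the ambient
open sets of charts. Given $C^\infty$ maps $\phi:X\to\PP^N$ and $\rho:X\to\RR$,
write
$$
\omega:=\phi^*\FS+i\partial\bar\partial\rho,
\eqno{(\ref{tame.defn}.1)}
$$
where $\FS$ is the Fubini--Study form representing $c_1\bigl(\OO(1)\bigr)$.

We say that $\omega$ {\it tames} $X$ if every $x\in X$ has a chart, and
extensions of $\phi$ and $\rho$ to it, for which $\omega(v,iv)>0$ for all nonzero
tangent vectors $v$ of $\CC^k$ at $x$. By continuity, the same then holds at all
points near $x$. A taming form restricts to a taming form on every reduced
subspace.

If $u$ is a holomorphic map from a manifold to $X$, then
$u^*\omega=(\phi\circ u)^*\FS+i\partial\bar\partial(\rho\circ u)$ is a closed
2-form with integral cohomology class. If $\omega$ tames $X$, then
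$u^*\omega(v,iv)\geq0$, with strict inequality when $du(v)\neq0$. Integrals over
curves are computed on their normalizations.
\end{defn}

\begin{prop}\label{crit.prop}
Let $X$ be a Moishezon space with 1-rational singularities that is tamed by a
form $\omega$ as in (\ref{tame.defn}.1). Then $X$ is projective.
\end{prop}

Proof. We may assume that $X$ is connected. Let $\pi:Y\to X$ be a resolution with
$Y$ projective. By the Lefschetz theorems, a numerically trivial 1-cycle on $Y$
is zero in $H_2(Y,\QQ)$ \cite[Sec.1.2]{GH78}. So $C\mapsto\int_C\pi^*\omega$ is a
$\QQ$-valued linear form on 1-cycles modulo numerical equivalence. Thus there are
a line bundle $M$ on $Y$ and an integer $m>0$ such that
$$
(M\cdot C)=m\int_C\pi^*\omega\quad\mbox{for every curve } C\subset Y.
$$

In particular, $M$ is numerically trivial on each fiber $F=\pi^{-1}(x)$. As $F$
is projective, a power of $M|_F$ is algebraically equivalent to zero
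\cite[1.4.38]{Laz04}, so $c_1(M|_F)$ is torsion. Since $R^1\pi_*\OO_Y=0$, the
exponential sequence gives an injection
$$
(R^1\pi_*\OO_Y^*)_x\hookrightarrow(R^2\pi_*\ZZ)_x=H^2(F,\ZZ).
$$
Hence a power of $M$ is trivial over a neighborhood of $x$. By compactness, one
power works for all $x$. Since $X$ is normal, after replacing $M$ and $m$ by
multiples we have $M=\pi^*L$ for the line bundle $L=\pi_*M$. Every curve in $X$
is the image of a curve in $Y$, so
$$
(L\cdot C)=m\int_C\omega\quad\mbox{for every curve } C\subset X.
$$

By the Nakai--Moishezon criterion for Moishezon varieties
(\cite{Moi66}, see \cite[Thm.4]{Nam02}), $L$ is ample if $(L^k\cdot Z)>0$ for
every subvariety $Z\subset X$ of dimension $k>0$. Let $u:Z'\to Z$ be a resolution
with $Z'$ projective, and let $p\in Z'$ be a point where $u$ is an immersion.
Then $u^*\omega$ is nonnegative on all complex tangent lines. On a small
coordinate ball $B$ centered at $p$, it dominates a positive multiple of their
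Euclidean area form.

Lelong's inequality \cite[Sec.3.2]{GH78} says that the area of $C\cap B$ is at
least $\mult_pC$ times the area of a linear disc through $p$ in $B$. Thus there
is a rational $\epsilon>0$ such that
$$
(u^*L\cdot C)=m\int_Cu^*\omega\geq\epsilon\cdot\mult_pC
\quad\mbox{for every curve } C\subset Z'.
$$
So, if $\sigma$ is the blow-up of $p$ and $E$ its exceptional divisor, then
$\sigma^*u^*L-\epsilon E$ is nef. Its top self-intersection is
$(L^k\cdot Z)-\epsilon^k$, and this is $\geq0$ by Kleiman's theorem
\cite[1.4.9]{Laz04}. Therefore $(L^k\cdot Z)>0$. \qed

\section{Projectivity of nearby fibers}

\begin{lem}\label{nbhd.lem}
Let $X$ be a reduced complex space and $F\subset X$ a reduced, closed subspace
that is projective. Then some open neighborhood of $F$ is tamed by a form as in
(\ref{tame.defn}.1).
\end{lem}

Proof. Fix an embedding $\iota:F\hookrightarrow\PP^N$. Cover $F$ by finitely many
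open sets $U_j\subset X$ such that $\iota$ extends to a holomorphic map
$\phi_j:U_j\to\PP^N$, and the ideal of $F$ on $U_j$ is generated by the
components of a holomorphic, vector valued function $f_j$. Choose $C^\infty$
functions $\chi_j\geq0$ with compact support in $U_j$ such that $\sum\chi_j=1$
near $F$. View $\PP^N$ as a $C^\infty$ submanifold of a Euclidean space, and let
$r$ be a $C^\infty$ retraction of a tubular neighborhood onto it. Near $F$ we can
define
$$
\phi:=r\Bigl(\sum\chi_j\phi_j\Bigr)\quad\mbox{and}\quad
\rho:=\sum\chi_j|f_j|^2.
$$

Fix $x\in F$ and a chart of minimal dimension at $x$. Its ambient tangent space
at $x$ is then the Zariski tangent space $T_xX$. Only the indices with
$x\in U_j$ matter near $x$. Extend these $\phi_j,f_j$ holomorphically to the
chart, and extend the $\chi_j$ so that their sum is still $1$. Since
$\phi_j(x)=\iota(x)$, $\sum d\chi_j=0$ and $f_j(x)=0$, for $v\in T_xX$ we get
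$$
d\phi(v)=\sum\chi_j(x)\,d\phi_j(v)\quad\mbox{and}\quad
(i\partial\bar\partial\rho)(v,iv)=2\sum\chi_j(x)\,|df_j(v)|^2.
$$
In particular, $d\phi$ is complex linear at $x$, so
$$
\omega(v,iv)=\|d\phi(v)\|_{\rm FS}^2+2\sum\chi_j(x)\,|df_j(v)|^2.
$$
Let $v\neq0$. If $v\notin T_xF$, then the second term is positive. If
$v\in T_xF$, then $d\phi(v)=d\iota(v)\neq0$ and the first term is positive. Thus
$\omega$ is taming at $x$, hence in a neighborhood of $x$. \qed

\begin{say}[Proof of Theorem~\ref{nearby.thm}]
Apply Lemma~\ref{nbhd.lem} to $\red X_0\subset\red X$. As $g$ is proper, the
resulting neighborhood contains $\red X_s$ for all $s$ near $0$. Now use
Proposition~\ref{crit.prop}. \qed
\end{say}

\section{Projectivity over a Zariski open set}

We need one classical fact about cycles. By a projective bundle we mean the
projectivization of a vector bundle.

\begin{say}[Chow forms]\label{chow.say}
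Let $X\to S$ be a morphism with $X$ normal and connected, and let $P\to S$ be a
projective bundle. Let $D\subset X\times_SP$ be a closed analytic subset whose
fibers $D_x$ are all nonempty and of the same pure dimension. Since $X$ is
normal, the $D_x$ are the supports of a unique analytic family of cycles that is
reduced for general $x$ \cite[Chap.I, Thm.1]{Bar75}. These cycles have constant
degree, and their Chow forms depend holomorphically on $x$
\cite[Chap.IV]{Bar75}. So there are a projective bundle $P'\to S$ and an
$S$-morphism
$$
c:X\to P'\quad\mbox{such that}\quad c(x)=c(x')\ \Rightarrow\ D_x=D_{x'}.
$$
\end{say}

The hypotheses of the next result are chosen so that they are preserved when we
restrict to a subvariety of $S$ that meets $V$ and $S^*$.

\begin{prop}\label{generic.prop}
Let $S$ be reduced and irreducible. Let $g:X\to S$ be a proper morphism that is
flat, with normal fibers, over a dense, Zariski open subset $S^*$. Let
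$\pi:Y\to X$ be a proper surjection and $H$ a line bundle on $Y$. Suppose that,
for all $s$ in a nonempty Euclidean open set $V\subset S$,
\begin{enumerate}
\item $X_s$ is projective, and
\item $H$ is ample on $Y_s$.
\end{enumerate}
Then $g$ is projective over a dense, Zariski open subset of $S$.
\end{prop}

Proof. We may assume that $S^*$ is smooth and $V\subset S^*$. Then
$X^*:=g^{-1}(S^*)$ is normal. By flatness and properness it has finitely many
connected components, each mapping onto $S^*$. We can treat their closures one at
a time, and replace $S$ by the Stein factorization. So we may assume that $X$ and
$S$ are reduced and irreducible, $X^*$ is normal, and the fibers over $S^*$ are
irreducible, of dimension $n$. If $n=0$ there is nothing to prove, so let
$n\geq1$.

\medskip

{\it Step 1: A family of correspondences.} Let $E_m$ be the direct image on $S$
of the $m$th power of the line bundle $H\boxtimes\OO(1)$ on $Y\times\PP^n$. This
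is a coherent sheaf. Let $G\to S$ be its Grassmannian of rank $q$ quotients
\cite{Gro61}, which is proper over $S$. A point $w\in G$ over $s$ is a subspace
of codimension $q$ in $E_m\otimes\CC(s)$. The corresponding sections have a
common zero set in $Y_s\times\PP^n$; let $\Gamma_w\subset X_s\times\PP^n$ be its
image. The $\Gamma_w$ are the fibers of a closed analytic set
$$
\Gamma\subset G\times_SX\times\PP^n,
$$
namely the image of the common zero set of the kernel of the universal quotient.

The irreducible components of dimension $\geq n$ of all the $\Gamma_w$ fill out a
closed analytic subset of $\Gamma$. Let $Z$ be an irreducible component of this
subset, and $W\subset G$ its image. The fibers of $Z\to W$ have dimension
$\geq n$ at the points that lie on no other component. By semicontinuity,
$$
\dim Z_w\geq n\quad\mbox{for every } w\in W.
\eqno{(\ref{generic.prop}.3)}
$$
Call $w\in W$ {\it good} if both projections $Z_w\to X_s$ and $Z_w\to\PP^n$ are
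finite. As $m$ and $q$ vary, we get countably many pairs $(Z,W)$.

Let $s\in V$. By (\ref{generic.prop}.1) there is a finite morphism
$X_s\to\PP^n$. Apply Paragraph~\ref{conv.say} to the ideal of the preimage of its
graph in $Y_s\times\PP^n$. By (\ref{generic.prop}.2), this preimage is cut out by
elements of $E_m\otimes\CC(s)$ for $m\gg0$. So the graph equals $\Gamma_w$ for
some $m,q$ and $w$. It has dimension $n$, so it meets some $Z$, and $w$ is then a
good point of the corresponding $W$.

Thus $V$ is covered by the images of those $W$ that have a good point. These
images are closed analytic subsets of $S$. By Baire's theorem, one of them is all
of $S$. We fix this pair $(Z,W)$.

\medskip

{\it Step 2: The divisors through a point.} The points of $W$ that are not good
form a closed analytic subset $B\subsetneq W$. Indeed, $B$ is the image of the
locus where $Z\to W\times_SX$ or $Z\to W\times\PP^n$ has positive fiber
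dimension. Set $e:=\dim W-\dim S$. Since $W$ is irreducible and proper over $S$,
there is a dense, Zariski open subset $S^\circ\subset S$, contained in $S^*$,
over which $E_m$ is locally free and
$$
\dim B_s<\dim W_s=e.
$$
We restrict everything to $S^\circ$ and show that $g$ is then projective.

For good $w\in W_s$, the finite map $Z_w\to X_s$ is surjective by
(\ref{generic.prop}.3), since $X_s$ is irreducible of dimension $n$. Thus, for
$x\in X_s$, the set
$$
Z_w(x):=\{z\in\PP^n:(x,z)\in Z_w\}
$$
is finite and nonempty when $w$ is good. Let $\check\PP^n$ be the space of
hyperplanes in $\PP^n$, and put
$$
D_x:=\bigl\{(w,h)\in W_s\times\check\PP^n:\ h\cap Z_w(x)\neq\emptyset\bigr\}.
$$
These are the fibers of a set $D\subset X\times_SW\times\check\PP^n$, which is
the image of the $\PP^{n-1}$-bundle $\{(w,x,z,h):z\in h\}$ over $Z$. So $D$ is
closed, analytic and irreducible.

The part of $D_x$ over the good points of $W_s$ has dimension $e+n-1$. The
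remaining part lies in $B_s\times\check\PP^n$, which has dimension $\leq e+n-1$.
Hence $\dim D_x=e+n-1$ for every $x$. As $D$ is irreducible, no component of a
fiber has dimension smaller than the general fiber. So every $D_x$ has pure
dimension $e+n-1$.

\medskip

{\it Step 3: The Chow form is a finite map.} The Pl\"ucker and Segre embeddings
put $W\times\check\PP^n$ into a projective bundle over $S^\circ$. Thus
Paragraph~\ref{chow.say} gives an $S^\circ$-morphism $c:X\to P'$.

Fix $x\in X_s$ and a good point $w\in W_s$. If $c(x')=c(x)$, then $D_{x'}=D_x$,
so the finite sets $Z_w(x')$ and $Z_w(x)$ meet the same hyperplanes. They are
therefore equal. Since they are nonempty and $Z_w\to\PP^n$ is finite, there are
only finitely many such $x'$. So $c$ is finite on each $X_s$, and
$c^*\OO_{P'}(1)$ is ample on every fiber. \qed

\begin{say}[Proof of Theorems~\ref{disc.thm} and \ref{main.thm}]\label{main.pf}
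Hironaka's Chow lemma \cite[Cor.2]{Hir75} says that a proper modification of a
reduced space is dominated by a locally finite sequence of blow-ups. Apply it to
the graph of the bimeromorphic map from $\red X^{\rm p}$ to $\red X$. We get such
a sequence $Y\to\red X^{\rm p}$ and a proper surjection $\pi:Y\to X$ over $S$.

Only finitely many of the blow-ups occur over a small neighborhood of $0$. Pull
back to $Y$ their tautological line bundles, and a relatively ample line bundle
on $X^{\rm p}$. A suitable tensor product $H$ of powers of these is ample on
$Y_s$ for all $s$ in a Euclidean neighborhood $V$ of $0$. For these $s$ the fiber
$X_s=\pi(Y_s)$ is Moishezon. By Theorem~\ref{nearby.thm}, after shrinking $V$,
the fiber $X_s$ is projective for every $s\in V\cap S^*$.

Let $T\subset S$ be an irreducible, closed analytic subset that contains $0$ and
meets $S^*$. Then $T\cap V\cap S^*$ is nonempty and open in $T$. So
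Proposition~\ref{generic.prop} applies to the base change of $g$ to $T$, and
gives the following.
\begin{enumerate}
\item $g$ is projective over a dense, Zariski open subset $T^\circ\subset T$
contained in $S^*$.
\end{enumerate}
If $T=S=\DD$, then $\DD\setminus T^\circ$ is discrete in $\DD$. This proves
Theorem~\ref{disc.thm}.

For Theorem~\ref{main.thm} we show that, for every closed analytic subset
$T\subset S$, there is a Zariski open $U\ni0$ such that $U\cap T\cap S^*$ has a
stratification as required. If $0\notin T$, take $U=S\setminus T$. Otherwise we
use induction on $\dim_0T$.

Let $T_1,\dots,T_r$ be the irreducible components of $T$ that contain $0$ and
meet $S^*$. Choose $T_j^\circ\subset T_j$ as in (\ref{main.pf}.1), disjoint from
the other $T_k$. Then $T':=\bigcup_j(T_j\setminus T_j^\circ)$ is closed analytic
in $S$, and it either misses $0$ or has smaller dimension at $0$ than $T$. Take
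the Zariski open set that works for $T'$, and remove from it the components of
$T$ that do not contain $0$. This is our $U$. The strata are the intersections of
$U$ with the $T_j^\circ$ and with the strata of $T'$. The case $T=S$ is
Theorem~\ref{main.thm}. \qed
\end{say}

\begin{thebibliography}{Cam80}

\bibitem[Bar75]{Bar75}
D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes
compacts d'un espace analytique complexe de dimension finie}, Fonctions de
plusieurs variables complexes II, Lecture Notes in Math. 482, Springer, 1975,
1--158.

\bibitem[BS76]{BS76}
C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in
the global theory of complex spaces}, Wiley, 1976.

\bibitem[Cam80]{Cam80}
F.~Campana, \emph{Alg\'ebricit\'e et compacit\'e dans l'espace des cycles d'un
espace analytique complexe}, Math. Ann. \textbf{251} (1980), 7--18.

\bibitem[Che26]{Che26}
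J.~Chen, \emph{K\"ahler structure of the total space near a K\"ahler fiber},
arXiv:2606.18643, 2026.

\bibitem[Chi14]{Chi14}
I.~Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact
complex manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3561--3568.

\bibitem[Fis76]{Fis76}
G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538,
Springer, 1976.

\bibitem[GH78]{GH78}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Gro61]{Gro61}
A.~Grothendieck, \emph{Techniques de construction en g\'eom\'etrie analytique V},
S\'eminaire Henri Cartan \textbf{13} (1960/61), expos\'e 12.

\bibitem[Har70]{Har70}
R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in
Math. 156, Springer, 1970.

\bibitem[Hir75]{Hir75}
H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J.
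Math. \textbf{97} (1975), 503--547.

\bibitem[KM92]{KM92}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J.
Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[Kol21]{Kol21}
J.~Koll\'ar, \emph{Seshadri's criterion and openness of projectivity},
arXiv:2105.06242, 2021.

\bibitem[KS60]{KS60}
K.~Kodaira and D.~C. Spencer, \emph{On deformations of complex analytic
structures III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Moi66]{Moi66}
B.~Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically
independent meromorphic functions I--III}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{30} (1966); English translation in Amer. Math. Soc. Transl. (2)
\textbf{63} (1967), 51--177.

\bibitem[Nak87]{Nak87}
N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex
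varieties}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987,
551--590.

\bibitem[Nam02]{Nam02}
Y.~Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of
projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002),
125--135; numbering as in arXiv:math/0101019.

\end{thebibliography}

\end{document}
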